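# A short proof of the codimension two drawstring theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazaras and Xu proved that a closed submanifold of codimension two can be conformally shrunk, by a change of metric in a thin tube, with an arbitrarily small loss of scalar curvature. We give a short, self-contained proof. The new metric is given by one formula with one small parameter, and its curvature is estimated by the chain rule. The proof also shows that the induced metric can be prescribed arbitrarily, in every codimension at least two, with no orientability assumption.

## 1. Introduction

All manifolds and metrics are smooth, and $R_g$ denotes scalar curvature. For a submanifold $\Sigma\subset(M,g)$ we write $g|_\Sigma$ for the induced metric, $r=d_g(\cdot,\Sigma)$, and $N(\rho)=\{r<\rho\}$.

**Theorem 1** (Kazaras–Xu [KX25, Theorem 1.1]). *Let $n\ge3$, and let $\Sigma^{n-2}$ be a closed oriented embedded submanifold of an oriented Riemannian manifold $(M^n,g)$. Given $\varepsilon>0$ and $v_0\in C^\infty(\Sigma)$ with $v_0\le0$, there are a radius $r_1<\varepsilon$ and a metric $g'$ on $M$ such that:*

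1. *$g'=g$ outside $N(r_1)$;*
2. *$g'|_\Sigma=e^{2v_0}g|_\Sigma$;*
3. *$R_{g'}\ge R_g-\varepsilon$ everywhere;*
4. *$d_{g'}(z,\Sigma)\le 3r_1$ for all $z\in\partial N(r_1)$.*

### Previous work

Such a metric is called a *drawstring*. Lee, Naber and Neumayer [LNN] built the first examples, along closed geodesics in flat tori of dimension at least four. Lee and Topping [LT] treated great circles in spheres of the same dimensions. Codimension two was reached by Kazaras and Xu [KX23], for the product of a constant curvature surface with a line. Kazaras, Song and Xu [KSX] then treated closed geodesics in hyperbolic 3-manifolds. All these constructions use an explicit symmetric background metric.

To our knowledge, the only previous proof of Theorem 1 is the original one [KX25, Sections 3–4 and Appendix B]. It estimates the curvature by a long moving frame computation in polar coordinates. It then builds two radial profiles from several cutoffs and four interdependent parameters, and checks the curvature bound region by region.

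### What is new

We give a much shorter proof, of a stronger statement.

**Theorem 2.** *Let $\Sigma$ be a closed embedded submanifold of codimension $k\ge2$ in a Riemannian manifold $(M,g)$. There is $r_0>0$ with the following property. For every Riemannian metric $\gamma$ on $\Sigma$, every $r_1\in(0,r_0)$ and every $\varepsilon>0$, there is a metric $g'$ on $M$ such that:*

1. *$g'=g$ outside $N(r_1)$;*
2. *$g'|_\Sigma=\gamma$;*
3. *$R_{g'}\ge R_g-\varepsilon$ everywhere;*
4. *$d_{g'}(z,\Sigma)\le(1+\varepsilon)r_1$ for all $z\in\partial N(r_1)$.*

Theorem 1 follows: we may assume $\varepsilon\le1$, and we take $k=2$, $\gamma=e^{2v_0}g|_\Sigma$ and $r_1<\min(\varepsilon,r_0)$.

The metric is
$$
g'=g\big(e^{\phi A}\,\cdot\,,\,\cdot\,\big),\qquad 
\phi=\frac{\log\log\frac1{r^2+\tau}}{\log\log\frac1\tau},
$$
where $A$ is a fixed field of symmetric endomorphisms and $\tau>0$ is small. The whole proof is in Sections 2–4. Its only geometric inputs are Fermi coordinates and the coordinate formula for scalar curvature. Section 5, which is not needed for Theorems 1 and 2, recovers the mean convexity, volume and pointwise bounds used in the applications in [KX25].

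### The idea and its sources

For a function $\phi(y)$ on $\mathbb R^2$ and a constant $c$, the metric $e^{-2c\phi}dx^2+e^{2(c+1)\phi}|dy|^2$ on $\mathbb R\times\mathbb R^2$ has scalar curvature
$$
2e^{-2(c+1)\phi}\big(-\Delta\phi-c^2|D\phi|^2\big).
$$
The function $\phi=\delta\log\log(1/|y|)$ satisfies $-\Delta\phi=\delta^{-1}|D\phi|^2$, so the Laplacian dominates when $\delta$ is small. We show that near $\Sigma$ it also dominates every error produced by a general background metric.

Kazaras and Xu scale the normal directions so that the second radial derivatives of their shrinking profile cancel. They then obtain positive curvature from a second profile, in the angular direction. We expand the normal directions slightly more, so that the second derivatives survive with a good sign. This makes both the second profile and polar coordinates unnecessary.

The $\log\log$ profile for drawstrings is due to [KX23]. The regularized logarithm appears in Sormani–Tian–Wang [STW]. The closest precursor of our formula is the "conformal inversion" $\varphi^4g_{S^2}+\varphi^{-2}dt^2$ of their example, which serves as a heuristic in [KX25, Section 6]. Substituting a cutoff function for the parameter of a path is the device behind Gromov's local flexibility lemma, as proved by Bär and Hanke [BH]. That lemma would keep the 1-jet of the metric fixed along $\Sigma$, and we do not use it.

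## 2. The profile

Fix $r_0\in(0,\frac12]$ so small that the normal exponential map is a diffeomorphism from $\{|\nu|<r_0\}$ onto $N(r_0)$, with $r(\exp\nu)=|\nu|$. Local coordinates $x$ on $\Sigma$ and a local orthonormal normal frame $\nu_1,\dots,\nu_k$ give Fermi coordinates
$$(x,y)\mapsto\exp_x\Big(\sum_\alpha y^\alpha\nu_\alpha\Big).$$
In these coordinates $r=|y|$, and $\partial/\partial y^\alpha=\nu_\alpha$ along $\Sigma$.

For $0<\tau<\frac1{10}$, define on $N(r_0)$
$$
q=r^2+\tau,\qquad s=\log\frac1q,\qquad \delta=\frac1{\log\log(1/\tau)},\qquad \phi=\delta\log s,\qquad W=\frac1{s\sqrt q}.
$$
Since $\tau\le q<1/e$, we have $1<s\le\log(1/\tau)$. Thus $\phi$ is smooth, $0<\phi\le1$, and $\phi=1$ on $\Sigma$. As $\tau\to0$, we have $\delta\to0$, and $\phi\to0$ at every point off $\Sigma$.

In Fermi coordinates $\phi$ depends only on $y$. Let $D$, $D^2$ and $\Delta$ denote the Euclidean gradient, Hessian and Laplacian in $y\in\mathbb R^k$. We use the operator norm for matrices.

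**Lemma 3.** *We have*
$$
\phi\le8\delta W,\qquad |D\phi|\le2\delta W,\qquad r|D^2\phi|\le2\delta W,\qquad -\Delta\phi\ge4\delta W^2 .
$$

*Proof.* The first bound holds because $\log s\le s$ and $W=e^{s/2}/s\ge s/8$. From $Ds=-2y/q$ and $D(qs)=2(s-1)y$ we get
$$
D\phi=-\frac{2\delta}{qs}\,y,\qquad 
D^2\phi=-\frac{2\delta}{qs}\,J,\qquad\text{where}\quad 
J=I-2\Big(1-\frac1s\Big)\frac{y\otimes y}{q}.
$$
The matrix $J$ has $k-1$ eigenvalues equal to $1$. Since $r^2\le q$, the remaining one lies in $[-1+\frac2s,\,1]$. Hence $|J|=1$ and $\operatorname{tr}J\ge k-2+\frac2s\ge\frac2s$. Together with $r\le\sqrt q$, this gives the other three bounds. ∎

## 3. The curvature estimate

**Proposition 4.** *Let $A$ be a smooth field of $g$-symmetric endomorphisms of $TM$ with compact support in $N(r_0)$. Suppose that along $\Sigma$ it acts on normal vectors as multiplication by a function $a$, and that*
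$$
\operatorname{tr}A>a\quad\text{on }\Sigma. \tag{1}
$$
*Define $g_\tau=g(e^{\phi A}\cdot,\cdot)$ on $N(r_0)$ and $g_\tau=g$ elsewhere. Then there is a constant $C_0$ such that $R_{g_\tau}\ge R_g-C_0\delta$ on $M$ for all sufficiently small $\tau$.*

*Proof.* The tensor $g_\tau$ is a smooth Riemannian metric, and it equals $g$ off the support of $A$. That support is covered by finitely many compact sets of the form $\{x\in K,\ |y|\le\rho\}$, each inside a Fermi chart. It suffices to work on one such set.

Consider the path of metrics
$$G(t)=g(e^{tA}\cdot,\cdot),\qquad 0\le t\le1,$$
and write a dot for $\partial_t$. This path does not depend on $\tau$. By compactness, the components of $G$ and $G^{-1}$ are bounded, and so is each of their derivatives in $(x,y,t)$. All constants below, including those in $O(\cdot)$, are therefore independent of $\tau$.

*Step 1: the chain rule.* The scalar curvature of any metric $G$ is given in coordinates by
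$$
R_G=\big(G^{il}G^{jm}-G^{ij}G^{lm}\big)\,\partial_i\partial_jG_{lm}+Q(G^{-1},\partial G), \tag{2}
$$
where $Q$ is a quadratic form in $\partial G$ whose coefficients are polynomials in $G^{-1}$. Since $g_\tau$ is obtained from $G(t)$ by substituting $t=\phi$,
$$
\begin{aligned}
\partial_i g_\tau&=\partial_iG+\phi_i\dot G,\\
\partial_i\partial_j g_\tau&=\partial_i\partial_jG+\phi_i\,\partial_j\dot G+\phi_j\,\partial_i\dot G+\phi_i\phi_j\ddot G+\phi_{ij}\dot G .
\end{aligned}
$$
Here subscripts on $\phi$ are partial derivatives, and the derivatives of $G$ are taken first and then evaluated at $t=\phi$.

Insert these expressions into formula (2) for $g_\tau$. There are three kinds of terms.

* The terms with no derivative of $\phi$ add up to $R_{G(t)}$ evaluated at $t=\phi$. This is $R_g+O(\phi)$, because $G(0)=g$.
* The terms with a second derivative of $\phi$ add up to $-P^{ij}\phi_{ij}$, where
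$$P^{ij}=\big(G^{ij}G^{lm}-G^{il}G^{jm}\big)\dot G_{lm}.$$
* Each remaining term is a bounded coefficient times one or two first derivatives of $\phi$.

Therefore
$$
R_{g_\tau}=R_g-P^{ij}\phi_{ij}+O\big(\phi+|D\phi|+|D\phi|^2\big). \tag{3}
$$

*Step 2: the leading term.* Since $\phi$ depends only on $y$, only the $yy$-block of $P$ enters (3). From $\dot G=G(A\cdot,\cdot)$ we get $G^{lm}\dot G_{lm}=\operatorname{tr}A$. At $y=0$ the matrix $G(t)$ is block diagonal, with $yy$-block $e^{ta}I$. So at $y=0$ the $yy$-block of $P$ is $pI$, where
$$
p(x,t)=e^{-ta}(\operatorname{tr}A-a).
$$
By (1) and compactness, $p\ge p_0$ for some constant $p_0>0$. Since $P$ is smooth in $(x,y,t)$, its $yy$-block at a general point is $p(x,t)I+O(r)$. Thus (3) becomes
$$
R_{g_\tau}=R_g-p(x,\phi)\,\Delta\phi+O\big(\phi+|D\phi|+r|D^2\phi|+|D\phi|^2\big).
$$

*Step 3: completing the square.* Lemma 3 now gives a constant $C$ such that
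$$
R_{g_\tau}-R_g\ \ge\ \delta\,\big(4p_0W^2-CW-C\delta W^2\big).
$$
Once $\tau$ is so small that $C\delta\le2p_0$, we obtain
$$
R_{g_\tau}-R_g\ \ge\ \delta\,\big(2p_0W^2-CW\big)\ \ge\ -\frac{C^2}{8p_0}\,\delta .
$$
This proves the proposition. ∎

## 4. Proof of Theorem 2

Write $\gamma=g|_\Sigma(e^B\cdot,\cdot)$. Here $B$ is the logarithm of the positive definite endomorphism of $T\Sigma$ representing $\gamma$, so it is smooth and symmetric. Choose a constant $a$ so large that $\operatorname{tr}B+(k-1)a>0$ on $\Sigma$. This is possible because $k\ge2$. Along $\Sigma$, set
$$
A=B\oplus aI\quad\text{on}\quad T\Sigma\oplus(T\Sigma)^\perp .
$$
Then $\operatorname{tr}A-a=\operatorname{tr}B+(k-1)a$, so (1) holds. Extend $A$ in any way to a smooth symmetric field with compact support in $N(r_1)$. For example, use parallel transport along normal geodesics and multiply by a cutoff function.

We claim that $g'=g_\tau$ has the four required properties when $\tau$ is small.

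Property 1 holds because $A=0$ outside $N(r_1)$. Property 2 holds because $\phi=1$ on $\Sigma$. Property 3 follows from Proposition 4, since $\delta\to0$.

For property 4, let $L=\max|A|$, so that $g_\tau\le e^{L\phi}g$. Each $z\in\partial N(r_1)$ is joined to $\Sigma$ by a normal $g$-geodesic of $g$-length $r_1$. Measuring this curve with $g_\tau$ gives
$$
d_{g_\tau}(z,\Sigma)\le\int_0^{r_1}e^{L\phi(r)/2}\,dr .
$$
The right side does not depend on $z$. As $\tau\to0$ it tends to $r_1$ by dominated convergence, because $0<\phi\le1$ and $\phi(r)\to0$ for each $r>0$.

This proves Theorem 2, and hence Theorem 1. ∎

## 5. Further properties of the metric

For their applications, Kazaras and Xu record three further properties of their metric [KX25, Theorem 2.4 (V)–(VII)]. Our metric is different from theirs, but it has the corresponding properties.

Let $k=2$, $n=\dim M$, and $\gamma=e^{2v_0}g|_\Sigma$ with $v_0\le0$. Extend $v_0$ to a function $v$ on $N(r_0)$ that is constant on the normal discs $\{x=\text{const}\}$. Let $\mathcal V$ be the plane field tangent to these discs, and let $\mathcal H=\mathcal V^\perp$. Both are smooth on $N(r_0)$, and $g=g_{\mathcal V}+g_{\mathcal H}$.

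**Proposition 5.** *If $r_1$ is sufficiently small, depending only on $g$ and $\Sigma$, the metric in Theorem 2 can be chosen of the form*
$$
g'=e^{-2(n-2)u}\,h(r)^2\,g_{\mathcal V}+e^{2u}g_{\mathcal H},\qquad u=w(r)\,v,\qquad w(0)=1, \tag{4}
$$
*with the following additional properties.*

* *(a) For $0<\rho\le r_1$, the outward $g'$-mean curvature of $\{r=\rho\}$ is at least $\dfrac1{4\rho\log(1/\rho)}$.*
* *(b) $\operatorname{Vol}_{g'}N(r_1)\le2\pi r_1^2\operatorname{Area}_g(\Sigma)$.*
* *(c) $v\le u\le0$ and $1\le h\le1+r_1$.*

In [KX25] the factor $h$ acts only on the angular direction of $\mathcal V$ and satisfies $1-r_1\le h\le1$. The constant in (b) is $12\pi$ there.

*Proof.* The $g$-mean curvature of the level sets of $r$ is $H=1/r+O(1)$, and $\operatorname{Vol}_gN(\rho)=(\pi+o(1))\rho^2\operatorname{Area}_g(\Sigma)$ as $\rho\to0$. Take $r_1$ so small that
$$
H\ge\frac3{4r}\quad\text{for }0<r\le r_1,\qquad \operatorname{Vol}_gN(r_1)<2\pi r_1^2\operatorname{Area}_g(\Sigma).
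$$
Let $\eta=\log(1+r_1)$. Fix a smooth function $\chi(r)$ with values in $[0,1]$, equal to $1$ near $0$, with compact support in $[0,r_1)$. Define
$$
A=2\chi v\,I\ \ \text{on }\mathcal H,\qquad A=2\chi\,\big(\eta-(n-2)v\big)\,I\ \ \text{on }\mathcal V .
$$
Along $\Sigma$ we have $A|_{T\Sigma}=2v_0I$ and $\operatorname{tr}A-a=2\eta>0$. So the argument of Section 4 applies to this $A$. The metric $g_\tau$ has the form (4) with $w=\chi\phi$ and $h=e^{\eta w}$. Since $0\le w\le1$, property (c) follows.

The volume element of $g_\tau$ is $e^{\phi\operatorname{tr}A/2}\,dV_g$. By dominated convergence, $\operatorname{Vol}_{g_\tau}N(r_1)\to\operatorname{Vol}_gN(r_1)$. This gives (b) for small $\tau$.

For (a), note that $\partial_r=\nabla^g r$ lies in $\mathcal V$. It therefore remains orthogonal to the level sets of $r$ in the metric $g_\tau$, and its new length is $\ell=he^{-(n-2)u}$. The tangent space of a level set is the sum of $\mathcal H$ and a line in $\mathcal V$, so its area element is multiplied by $\ell e^{(n-2)u}=h$. Mean curvature is the logarithmic derivative of the area element in the unit normal direction. Hence the new mean curvature is
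$$
H_\tau=\ell^{-1}\big(H+\partial_r\log h\big)=\ell^{-1}(H+\eta w').
$$
By Lemma 3 and $W\le1/r$, we have $|w'|\le|\chi'|\phi+|D\phi|\le C\delta/r$, with $C$ independent of $\tau$. So $H+\eta w'\ge\frac1{2r}$ for small $\tau$. Finally, with $L=\max|A|$ and $\tau$ so small that $L\delta\le2$,
$$
\ell\le e^{L\phi/2}=s^{L\delta/2}\le s\le2\log(1/r).
$$
These two bounds give (a). ∎
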